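\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\numberwithin{equation}{section}

\def\vf{\varphi}
\def\l{\lambda}
\def\om{\omega}
\def\E{\mathbb E}
\def\P{\mathbb P}
\def\wt{\widetilde}
\def\M{\widetilde{M}}
\def\Vol{{\rm Vol}}

\begin{document}

\title[Differentiating the stochastic entropy by doubling the time]{Differentiating the linear drift and the stochastic entropy by doubling the time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ledrappier and Shu proved that, on the universal cover of a closed negatively curved manifold, the linear drift and the stochastic entropy of the Brownian motion are differentiable along $C^3$ families of conformal metrics. We give a short proof, which shows that both are $C^1$. It compares the times $n$ and $2n$, and needs no boundary theory, Green function or central limit theorem.
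\end{abstract}

\maketitle
{\scriptsize\tableofcontents}

\section{Introduction}

Throughout, $(M,g)$ is a closed connected Riemannian manifold of dimension $m\geq 2$, with $g$ at least $C^3$. Its fundamental group is $G$ and its Riemannian universal cover is $(\M,\wt g)$. We write $\Delta$ for the Laplacian of $\wt g$, $dy$ for its volume element and $p(t,x,y)$ for the kernel of $e^{t\Delta}$. By the work of Guivarc'h (\cite{Gu}) and Kaimanovich (\cite{K1}), the two limits below exist, are finite and do not depend on $x\in\M$:
\begin{itemize}
\item the linear drift $\ell:=\lim_{t\to+\infty}\frac1t\int d_{\wt g}(x,y)\,p(t,x,y)\,dy$;
\item the stochastic entropy $h:=\lim_{t\to+\infty}-\frac1t\int p(t,x,y)\ln p(t,x,y)\,dy$.
\end{itemize}

Given a $C^3$ function $(\l,x)\mapsto\vf^\l(x)$ on $(-1,1)\times M$ with $\vf^0\equiv0$, put $g^\l=e^{2\vf^\l}g$, and let $\ell_\l$ and $h_\l$ be these two quantities for the metric $g^\l$. We give a new proof of the following theorem of Ledrappier and Shu.

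\begin{theo}\label{main}
Assume that $g$ has negative sectional curvature. Then $\l\mapsto\ell_\l$ and $\l\mapsto h_\l$ are $C^1$ in a neighborhood of $0$. In particular, they are differentiable at $0$.
\end{theo}

Differentiability at $0$ is the main theorem of \cite{LS1} (see also the corrigendum \cite{LS2}). The proof there rests on the harmonic measures of the stable foliation, a spectral gap and central limit theorems for the leafwise diffusions, Ancona's theory of the Martin boundary, and the differentiability of the Morse correspondence. The $C^1$ statement is contained in the later memoir \cite{LS3}, which also treats non-conformal deformations and higher derivatives of the drift, by perturbation theory at the boundary and estimates on derivatives of the heat kernel. For surfaces, Butt, Erchenko and Humbert (\cite{BEH}) recently obtained a formula for the derivative of the drift along conformal deformations. The proof below takes place at finite times. Its inputs are comparison geometry, the formulas of It\^o and Girsanov, time change, and the ergodic theorem for the Brownian motion on $M$.

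As in \cite{LS1}, we first factor the Laplacian of $\wt g^\l$:
\begin{equation}\label{L}
\Delta^\l=e^{-2\vf^\l}L^\l,\qquad L^\l=\Delta+(m-2)\langle\nabla\vf^\l,\nabla\,\cdot\,\rangle .
\end{equation}
The factor $e^{-2\vf^\l}$ is a time change, which multiplies the drift and the entropy by an explicit constant. So consider the diffusion $\om_t$ generated by $L^\l$, started so that its projection to $M$ is stationary. Let $F_n(x,y)$ be either the $\wt g^\l$-distance or minus the logarithm of the transition density at time $n$, and put $f_n(\l)=\frac1n\E^\l F_n(\om_0,\om_n)$. Then
\[
f_n-f_{2n}=\frac1{2n}\E^\l D_n,\quad\text{where}\quad D_n=F_n(\om_0,\om_n)+F_n(\om_n,\om_{2n})-F_{2n}(\om_0,\om_{2n}).
\]
For the drift, the defect $D_n$ is twice a Gromov product. For the entropy, $e^{-D_n}$ is the conditional density of $\om_n$ given $\om_0$ and $\om_{2n}$. In negative curvature, $\om_n$ typically lies within $O(\ln n)$ of the geodesic segment from $\om_0$ to $\om_{2n}$, hence in a set whose volume is polynomial in $n$. This makes both defects $O(\ln n)$ in $L^2$. By Girsanov's formula, differentiating the law of the path in $\l$ costs a factor $\sqrt n$. Therefore $\|f_n-f_{2n}\|_{C^1}=O(n^{-1/2}\ln n)$, and this is summable over the powers of two.

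Several of these ideas come from random walks on groups. The use of Girsanov's formula to write the derivative as a covariance is due to Mathieu (\cite{Ma}) and was carried over to diffusions in \cite{LS1}. Mathieu also saw that the variation of the Green metric does not contribute to the derivative of the entropy; (\ref{zero}) below plays that role here. The work closest to ours is that of Mathieu and Sisto (\cite{MS}). They replace boundary theory by deviation inequalities, decompose the distance dyadically into defects to prove a central limit theorem, and obtain the differentiability of the drift and of the entropy. See also Choi (\cite{Ch}) for the drift, and Hammersley (\cite{Ha}) for nearly additive sequences in general. In \cite{Ma,MS,LS1} the entropy is reached through the Green metric. What is new here is to estimate its defect directly, by a finite time version of the counting behind Kaimanovich's strip criterion (\cite{K2}), and to sum the derivatives of the defects.

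The proof expresses both derivatives as limits of expectations (Theorem \ref{formulas}); we do not rederive the boundary integrals that represent them in \cite{LS1}. Our formulas suffice to recover the second theorem of that paper.

\begin{theo}\label{critical}
If $g$ is negatively curved and locally symmetric, and the volume of $(M,g^\l)$ does not depend on $\l$, then the derivatives of $\ell_\l$ and $h_\l$ vanish at $\l=0$.
\end{theo}

Section 2 contains the estimates on the $L^\l$-diffusion. In Section 3 we bound the two defects and show that $f_n$ converges in $C^1$. Section 4 deals with the time change, and the theorems are deduced in Section 5.

\section{Diffusions with a gradient drift}

Fix a compact interval $\Lambda\subset(-1,1)$ with $0$ in its interior, and $0<a\leq b$, such that the sectional curvatures of $g^\l$ lie in $[-b^2,-a^2]$ for $\l\in\Lambda$. The constants $C,K,\delta,\kappa$ below depend only on the family $\{g^\l\}_{\l\in\Lambda}$, and $C\geq1$ may change from line to line. A dot denotes a derivative in $\l$. \emph{The letter $n$ always denotes one of the numbers $2,4,8,\dots$.}

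Functions on $M$ are identified with $G$-invariant functions on $\M$. The symbols $\Delta$, $\nabla$ and $dy$ refer to $\wt g$, and densities on $\M$ are taken with respect to $dy$. On the other hand, the distance $d_\l$, the geodesic segments $[x,y]$ and the Gromov products
\[
(x|z)_y=\tfrac12\big(d_\l(x,y)+d_\l(y,z)-d_\l(x,z)\big)
\]
refer to $\wt g^\l$.

\subsection{Comparison geometry}
We use four textbook facts about $(\M,\wt g^\l)$; see \cite{Pe} for the comparison theorems and \cite[Chapters 2 and 3]{GH} for hyperbolicity. First, $r=d_\l(y,\cdot)$ satisfies, away from $y$,
\begin{equation}\label{laplace}
(m-1)a\leq\Delta^\l r\leq(m-1)b\coth(br).
\end{equation}
Second, if $J$ is a normal Jacobi field along a unit speed geodesic and $J(0)=0$, then $\|J(s)\|_\l/\sinh(as)$ is nondecreasing, so that
\begin{equation}\label{jacobi}
\|J(s)\|_\l\leq e^{-a(r-s)}\|J(r)\|_\l\qquad(0\leq s\leq r).
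\end{equation}
Third, there is $\delta=\delta(a)$ such that, for all $x,y,z,w\in\M$,
\begin{equation}\label{hyp}
(x|z)_y\geq\min\{(x|w)_y,(w|z)_y\}-\delta,\qquad d_\l(y,[x,z])\leq(x|z)_y+\delta .
\end{equation}
Fourth, by volume comparison there is $K>0$ such that, for all $x,z\in\M$,
\begin{equation}\label{volume}
\int e^{-Kd_\l(x,y)}\,dy\leq1,\qquad\int e^{-Kd_\l(y,[x,z])}\,dy\leq e^K\big(1+d_\l(x,z)\big).
\end{equation}
(The second bound follows by summing the first over the points of $[x,z]$ at integer distance from $x$.)

\subsection{Dependence of the diffusion on the parameter}
Let $\psi^\l$ be $\frac{m-2}2\vf^\l$ plus the constant for which $\int_Me^{2\psi^\l(x)}dx=1$. Then $L^\l=\Delta+2\langle\nabla\psi^\l,\nabla\,\cdot\,\rangle$ is symmetric with respect to $e^{2\psi^\l(x)}dx$. Let $\P^\l_x$ be the law of the $L^\l$-diffusion $(\om_t)_{t\geq0}$ on $\M$ started at $x$. Choose a Borel fundamental domain $M_0$ for $G$ and put
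\[
\P^\l=\int_{M_0}\P^\l_x\,e^{2\psi^\l(x)}dx .
\]
The corresponding expectations are $\E^\l_x$ and $\E^\l$, and $\|\cdot\|_2$ is the norm of $L^2(\P^\l)$. Under $\P^\l$ the projection of $\om$ to $M$ is stationary. Hence, if $F$ is invariant under the diagonal action of $G$ on $\M\times\M$, the law of $F(\om_s,\om_{s+t})$ does not depend on $s$.

Under $\P^0_x$, the process $\psi^\l(\om_t)-\psi^\l(\om_0)-\int_0^t\Delta\psi^\l(\om_s)\,ds$ is a martingale with increasing process $2\int_0^t\|\nabla\psi^\l\|^2(\om_s)\,ds\leq Ct$. By Girsanov's theorem (\cite[Chapter IV]{IW}), on paths up to time $t$ we have $d\P^\l_x/d\P^0_x=e^{A^\l_t}$, where
\[
A^\l_t=\psi^\l(\om_t)-\psi^\l(\om_0)-\int_0^t\big(\Delta\psi^\l+\|\nabla\psi^\l\|^2\big)(\om_s)\,ds .
\]
For every path, $A^\l_t$ is $C^1$ in $\l$ and $|A^\l_t|+|\dot A^\l_t|\leq C(1+t)$. The transition density of the $L^\l$-diffusion is obtained by averaging over the Brownian bridge:
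\[
q^\l_t(x,y)=p(t,x,y)\,\E^0_x\big(e^{A^\l_t}\,\big|\,\om_t=y\big).
\]
So it is positive, $G$-invariant and $C^1$ in $\l$, and for $t\geq1$,
\begin{equation}\label{q}
\big|\ln(q^\l_t/q^0_t)\big|+\big|\dot q^\l_t/q^\l_t\big|\leq Ct,\qquad q^\l_t\leq C .
\end{equation}
The last bound holds for $t=1$ because $p(1,x,y)^2\leq p(1,x,x)\,p(1,y,y)$ and $M$ is compact. It extends to $t>1$ by the semigroup property.

Call a family $\{\Phi^\l\}_{\l\in\Lambda}$ of random variables \emph{regular} if it is $C^1$ in $\l$ for every path and $\sup_\l(|\Phi^\l|+|\dot\Phi^\l|)$ is $\P^0$-integrable.

\begin{lem}\label{score}
Let $t\geq1$ and let $\Phi^\l$ be a regular family depending only on $(\om_s)_{s\leq t}$. Then $\l\mapsto\E^\l\Phi^\l$ is $C^1$, with derivative $\E^\l(\dot\Phi^\l+\Phi^\l S^\l_t)$, where
\[
S^\l_t=\dot\psi^\l(\om_0)+\dot\psi^\l(\om_t)-\int_0^tL^\l\dot\psi^\l(\om_s)\,ds .
\]
Moreover, $\|S^\l_t\|_2\leq C\sqrt t$.
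\end{lem}

\begin{proof}
On paths up to time $t$, we have $\ln(d\P^\l/d\P^0)=A^\l_t+2(\psi^\l-\psi^0)(\om_0)$. This function and its derivative in $\l$, which is $S^\l_t$, are bounded for fixed $t$. The first claim follows by dominated convergence. Under $\P^\l$, the process $S^\l_t-2\dot\psi^\l(\om_0)$ is a martingale starting at $0$, with increasing process $2\int_0^t\|\nabla\dot\psi^\l\|^2(\om_s)\,ds\leq Ct$. This gives the second claim.
\end{proof}

\subsection{Moment bounds and a deviation inequality}
The remaining $L^2$ bounds all come from the following remark, in which $U^+=\max\{U,0\}$.

\begin{lem}\label{tail}
If $U,W$ are real random variables and $\E\,e^{U-W}\leq N$, with $N\geq1$, then $\|U^+\|_{L^2}\leq\|W\|_{L^2}+\ln N+2$.
\end{lem}

\begin{proof}
By Markov's inequality, $Z=(U-W-\ln N)^+$ exceeds $s>0$ with probability at most $e^{-s}$, so $\E Z^2\leq2$. Finally, $U^+\leq|W|+\ln N+Z$.
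\end{proof}

\begin{lem}\label{moments}
There is $\kappa\in(0,1]$ such that, for all $\l\in\Lambda$ and $x,y\in\M$:
\begin{itemize}
\item[i)] $\E^\l_x\,e^{d_\l(x,\om_t)}\leq e^{1+Ct}$ for $t\geq0$;
\item[ii)] $\E^\l_x\,e^{\kappa(d_\l(y,x)-d_\l(y,\om_t))}\leq e$ for $t\geq0$;
\item[iii)] $\E^\l_x\,d_\l(\om_\sigma,\om_\tau)\leq1+C\,\E^\l_x|\tau-\sigma|$ for bounded stopping times $\sigma,\tau$;
\item[iv)] $d_\l(x,\om_t)$ and $\ln q^\l_t(x,\om_t)$ have norm at most $Ct$ in $L^2(\P^\l_x)$ for $t\geq1$.
\end{itemize}
\end{lem}

\begin{proof}
Let $r=d_\l(y,\cdot)$. The function $\rho=\sqrt{1+r^2}$ is $C^2$, its $\wt g^\l$-gradient has length at most $1$, and $r\leq\rho\leq r+1$. By (\ref{laplace}), the function $\Delta^\l\rho=\rho^{-3}+(r/\rho)\Delta^\l r$ lies between two positive constants $\kappa\leq1$ and $C$. Since $L^\l=e^{2\vf^\l}\Delta^\l$, it follows that
\[
L^\l e^{\rho}\leq Ce^{\rho},\qquad L^\l e^{-\kappa\rho}\leq0,\qquad L^\l\rho\leq C .
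\]
By It\^o's formula, $e^{\rho(\om_t)-Ct}$, $e^{-\kappa\rho(\om_t)}$ and $\rho(\om_t)-Ct$ are local supermartingales. They are bounded below on bounded time intervals, so they are supermartingales. The first, with $y=x$, gives i), and the second gives ii). For iii), apply the strong Markov property at $\min\{\sigma,\tau\}$, take for $y$ the position at that time, and stop the third one at $\max\{\sigma,\tau\}$.

The first half of iv) follows from i) and Lemma \ref{tail}. For the second half, $\ln q^\l_t$ is bounded above by (\ref{q}). Its negative part is controlled by Lemma \ref{tail} and the first half, since by (\ref{volume})
\[
\E^\l_x\exp\big(-\ln q^\l_t(x,\om_t)-Kd_\l(x,\om_t)\big)=\int e^{-Kd_\l(x,z)}\,dz\leq1 .\qedhere
\]
\end{proof}

The next lemma is a weak form of the deviation inequalities of \cite{MS}. We can afford to lose a logarithm, and this keeps the proof short.

\begin{lem}\label{deviation}
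The variables $(\om_0|\om_{2n})_{\om_n}$ and $R_n:=d_\l(\om_n,[\om_0,\om_{2n}])$ have norm at most $C\ln n$ in $L^2(\P^\l)$.
\end{lem}

\begin{proof}
Write $n=2^k$, fix $x,y\in\M$ and consider a path with $\om_0=x$. The first inequality in (\ref{hyp}), used in $k$ successive halvings, and the triangle inequality give
\[
(x|\om_n)_y\geq\min_{0\leq i<n}(\om_i|\om_{i+1})_y-k\delta\geq\min_{0\leq i<n}\big(d_\l(y,\om_i)-d_\l(\om_i,\om_{i+1})\big)-k\delta .
\]
Since $(y|\om_n)_x=d_\l(y,x)-(x|\om_n)_y$, we obtain
\[
e^{\kappa(y|\om_n)_x}\leq e^{k\delta}\sum_{i=0}^{n-1}e^{\kappa(d_\l(y,x)-d_\l(y,\om_i))}\,e^{d_\l(\om_i,\om_{i+1})}.
\]
By the Markov property at time $i$ and Lemma \ref{moments} i), ii), each term of the sum has $\P^\l_x$-expectation at most $C$. So $\E^\l_x\,e^{\kappa(y|\om_n)_x}\leq Cne^{k\delta}$ for all $x$ and $y$. The Markov property at time $n$ now gives $\E^\l\exp\big(\kappa(\om_0|\om_{2n})_{\om_n}\big)\leq Cne^{k\delta}$. We conclude by Lemma \ref{tail} and the second inequality in (\ref{hyp}).
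\end{proof}

\section{Regularity of the drift and the entropy for $L^\l$}

In this section $F^\l_n(x,y)$ stands for either $d_\l(x,y)$ or $-\ln q^\l_n(x,y)$. We put
\[
f_n(\l)=\frac1n\E^\l F^\l_n(\om_0,\om_n),\qquad D^\l_n=F^\l_n(\om_0,\om_n)+F^\l_n(\om_n,\om_{2n})-F^\l_{2n}(\om_0,\om_{2n}).
\]
The two cases of the following estimate are proved in Sections \ref{sec-drift} and \ref{sec-entropy}.

\begin{prop}\label{defect}
In both cases, the family $F^\l_n(\om_0,\om_n)$ is regular and
\[
\|D^\l_n\|_2\leq C\ln n,\qquad|\E^\l\dot D^\l_n|\leq C\ln n .
\]
\end{prop}

\begin{theo}\label{C1}
In both cases, the sequence $f_2,f_4,f_8,\dots$ converges in $C^1(\Lambda)$.
\end{theo}

\begin{proof}
Each $f_n$ is $C^1$ by Lemma \ref{score}. By stationarity, the family $D^\l_n$ is regular and $f_n-f_{2n}=\frac1{2n}\E^\l D^\l_n$. So Proposition \ref{defect} gives $|f_n-f_{2n}|\leq Cn^{-1}\ln n$. With Lemma \ref{score} and the Cauchy--Schwarz inequality, it also gives
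\[
|\dot f_n-\dot f_{2n}|\leq\frac1{2n}\Big(|\E^\l\dot D^\l_n|+\|D^\l_n\|_2\,\|S^\l_{2n}\|_2\Big)\leq C\,\frac{\ln n}{\sqrt n}.
\]
Both bounds are uniform in $\l$ and summable over the powers of two.
\end{proof}

We denote the limit by $\ell^*_\l$ when $F^\l_n=d_\l$, and by $h^*_\l$ when $F^\l_n=-\ln q^\l_n$.

\subsection{The defect of the distance}\label{sec-drift}

\begin{proof}[Proof of Proposition \ref{defect} for $F^\l_n=d_\l$]
Here $D^\l_n=2(\om_0|\om_{2n})_{\om_n}$, so the first bound is Lemma \ref{deviation}.

Since there are no conjugate points, the implicit function theorem shows that the geodesic from $x$ to $y\neq x$ is a $C^1$ function of $(\l,y)$. It is a critical point of the length, so only the variation of the metric contributes to the derivative of $d_\l(x,y)$. Thus $d_\l(x,y)$ is $C^1$ in $\l$, and
\begin{equation}\label{first}
\dot d_\l(x,y)=\int_{[x,y]}\dot\vf^\l\,ds,
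\end{equation}
where $s$ is the $\wt g^\l$-arc length. In particular $d_\l+|\dot d_\l|\leq Cd_0$, and regularity follows from Lemma \ref{moments} iv).

We claim that the symmetric function $\dot d_\l(x,y)$ is $C$-Lipschitz in each variable. Let $r=d_\l(x,y)>0$ and move $y$ with unit speed. If the motion is along the geodesic from $x$, the derivative of (\ref{first}) is $\pm\dot\vf^\l(y)$. If it is orthogonal to that geodesic, the derivative is $\int_0^rd\dot\vf^\l(J(s))\,ds$, where $J$ is a normal Jacobi field with $J(0)=0$ and $\|J(r)\|_\l=1$. By (\ref{jacobi}) this is at most $C/a$ in absolute value, which proves the claim.

Let $w$ be the point of $[\om_0,\om_{2n}]$ nearest to $\om_n$. By (\ref{first}), we have $\dot d_\l(\om_0,\om_{2n})=\dot d_\l(\om_0,w)+\dot d_\l(w,\om_{2n})$. Hence
\[
|\dot D^\l_n|\leq|\dot d_\l(\om_0,\om_n)-\dot d_\l(\om_0,w)|+|\dot d_\l(\om_n,\om_{2n})-\dot d_\l(w,\om_{2n})|\leq CR_n,
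\]
and the second bound also follows from Lemma \ref{deviation}.
\end{proof}

\subsection{The defect of the entropy}\label{sec-entropy}

\begin{proof}[Proof of Proposition \ref{defect} for $F^\l_n=-\ln q^\l_n$]
Regularity follows from (\ref{q}) and Lemma \ref{moments} iv). By (\ref{q}) we may differentiate $\int q^\l_n(x,y)\,dy=1$ under the integral sign, so
\begin{equation}\label{zero}
\E^\l_x\,\dot F^\l_n(x,\om_n)=-\int\dot q^\l_n(x,y)\,dy=0\quad\text{for all }x\in\M .
\end{equation}
Hence $\E^\l\dot D^\l_n=0$.

Given $\om_0$ and $\om_{2n}$, the point $\om_n$ has the density
\[
\beta(y)=\frac{q^\l_n(\om_0,y)\,q^\l_n(y,\om_{2n})}{q^\l_{2n}(\om_0,\om_{2n})},
\]
and $D^\l_n=-\ln\beta(\om_n)$. Conditioning on $(\om_0,\om_{2n})$ and using (\ref{volume}) and Lemma \ref{moments} iv), we get
\[
\E^\l e^{D^\l_n-KR_n}=\E^\l\int e^{-Kd_\l(y,[\om_0,\om_{2n}])}\,dy\leq e^K\,\E^\l\big(1+d_\l(\om_0,\om_{2n})\big)\leq Cn .
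\]
By Lemmas \ref{tail} and \ref{deviation}, $\|(D^\l_n)^+\|_2\leq C\ln n$.

For the negative part, put $W=-\ln q^\l_2(\om_{n-1},\om_{n+1})$. Then $\|W\|_2\leq C$ by Lemma \ref{moments} iv). Given $(\om_0,\om_{n-1},\om_{n+1},\om_{2n})$, the point $\om_n$ has the density $e^Wq^\l_1(\om_{n-1},y)\,q^\l_1(y,\om_{n+1})$, which is at most $Ce^W$ by (\ref{q}). Therefore
\[
\E^\l e^{-D^\l_n-W}=\E^\l\big(\beta(\om_n)e^{-W}\big)\leq C\,\E^\l\int\beta(y)\,dy=C,
\]
and Lemma \ref{tail} gives $\|(-D^\l_n)^+\|_2\leq C$.
\end{proof}

\section{Time change}

We return from $L^\l$ to $\Delta^\l$ by a formula of Abramov type.

\begin{prop}\label{time}
For $\l\in\Lambda$ we have $\ell_\l=c_\l\ell^*_\l$ and $h_\l=c_\l h^*_\l$, where
\[
c_\l=\int_Me^{(m-2)\vf^\l(x)}dx\Big/\int_Me^{m\vf^\l(x)}dx .
\]
\end{prop}

\begin{proof}
Fix $\l$ and $x$, write $c=c_\l$, and work under $\P^\l_x$. Define stopping times $\tau_t\leq Ct$ by $\int_0^{\tau_t}e^{2\vf^\l(\om_s)}ds=t$. By (\ref{L}), the process $B_t=\om_{\tau_t}$ has generator $\Delta^\l$ (\cite[Chapter IV]{IW}), so it is the Brownian motion of $\wt g^\l$. Moreover $\tau_t=\int_0^te^{-2\vf^\l(B_s)}ds$, and $c$ is the mean of $e^{-2\vf^\l}$ on $(M,g^\l)$. By the ergodic theorem for the Brownian motion on this closed manifold, $\tau_t/t\to c$ almost surely, hence in $L^1$. Lemma \ref{moments} iii) gives
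\begin{equation}\label{close}
\E^\l_x\,d_\l(B_t,\om_{ct})=o(t).
\end{equation}
Consequently $\frac1s\E^\l_x\,d_\l(x,\om_s)\to\ell_\l/c$ as $s\to+\infty$.

For a random point $U$ of $\M$ with density $u$, put $H(U)=-\E\ln u(U)$. For $s\geq1$, $H(\om_s)$ is finite by Lemma \ref{moments} iv). The volume element of $\wt g^\l$ is $e^{m\vf^\l(y)}dy$ and $\vf^\l$ is bounded, so $H(B_t)=th_\l+o(t)$ by the definition of $h_\l$.

Suppose that $U,V$ have densities $u,v$ and finite entropies, and that the conditional density of $V$ given $U$ is at most $C$. By (\ref{volume}),
\[
\E\Big(\frac{v(V)}{u(U)}\,e^{-Kd_\l(U,V)}\Big)\leq C\iint v(z)\,e^{-Kd_\l(y,z)}\,dy\,dz\leq C,
\]
and Jensen's inequality yields
\begin{equation}\label{H}
H(U)\leq H(V)+K\,\E\,d_\l(U,V)+\ln C .
\end{equation}
Take $U=B_t$ and, given the whole path $\om$, choose $V$ with density $q^\l_1(\om_{ct},\cdot)\leq C$. Then $V$ has the law of $\om_{ct+1}$, and $\E\,d_\l(U,V)=o(t)$ by (\ref{close}) and Lemma \ref{moments} iv). So (\ref{H}) gives
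\[
H(B_t)\leq H(\om_{ct+1})+o(t).
\]
A step of duration $1$ of $B$ also has a bounded density, by the argument after (\ref{q}), and a bounded mean length, by Lemma \ref{moments} iii). So we may exchange the roles of the two processes, and obtain
\[
H(\om_{ct})\leq H(B_{t+1})+o(t).
\]
These two inequalities show that $-\frac1s\E^\l_x\ln q^\l_s(x,\om_s)=\frac1sH(\om_s)\to h_\l/c$.

Both limits hold for every $x$. By Lemma \ref{moments} iv) and dominated convergence, we may integrate them against $e^{2\psi^\l(x)}dx$ on $M_0$. Along $s=n$, this gives $\ell^*_\l=\ell_\l/c$ and $h^*_\l=h_\l/c$.
\end{proof}

\section{Proofs of the two theorems}

\begin{proof}[Proof of Theorem \ref{main}]
The function $\l\mapsto c_\l$ is $C^1$, and so are $\l\mapsto\ell^*_\l$ and $\l\mapsto h^*_\l$ by Theorem \ref{C1}. By Proposition \ref{time}, $\ell_\l$ and $h_\l$ are $C^1$ on $\Lambda$.
\end{proof}

The same argument identifies the derivatives. Write $\phi=\dot\vf^0$ and let $\overline\phi$ be its mean on $(M,g)$. Then $\dot\psi^0=\frac{m-2}2(\phi-\overline\phi)$, so that
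\[
S^0_n=\frac{m-2}2\Big(\phi(\om_0)+\phi(\om_n)-2\overline\phi-\int_0^n\Delta\phi(\om_s)\,ds\Big).
\]

\begin{theo}\label{formulas}
Under the hypothesis of Theorem \ref{main}, with limits taken along the powers of two,
\begin{align*}
\frac{d\ell_\l}{d\l}\Big|_{\l=0}&=-2\overline\phi\,\ell_0+\lim_{n\to+\infty}\frac1n\E^0\Big(S^0_n\,d_0(\om_0,\om_n)+\int_{[\om_0,\om_n]}\phi\,ds\Big),\\
\frac{dh_\l}{d\l}\Big|_{\l=0}&=-2\overline\phi\,h_0-\lim_{n\to+\infty}\frac1n\E^0\big(S^0_n\ln p(n,\om_0,\om_n)\big).
\end{align*}
\end{theo}

\begin{proof}
Differentiate the identities of Proposition \ref{time}, using $c_0=1$ and $\dot c_0=-2\overline\phi$. By Theorem \ref{C1}, the derivatives of $\ell^*_\l$ and $h^*_\l$ at $0$ are the limits of $\dot f_n(0)$, which is given by Lemma \ref{score} together with (\ref{first}) or (\ref{zero}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{critical}]
Since the volume is constant, $\overline\phi=0$. We check that the expectations in Theorem \ref{formulas} vanish for each $n$. The space $(\M,\wt g)$ is symmetric of rank one, so its isometries act transitively on unit tangent vectors.

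Let $F$ be $d_0$ or $\ln p(n,\cdot,\cdot)$, let $f$ be $\phi$ or $\Delta\phi$, and let $0\leq s\leq n$. By the symmetry and $G$-invariance of $p$, we may compute $\E^0\big(f(\om_s)F(\om_0,\om_n)\big)$ by choosing $\om_s$ uniformly in $M_0$ and running two independent Brownian motions from it, for times $s$ and $n-s$. By homogeneity, the mean of $F$ at their endpoints does not depend on $\om_s$. As $f$ has mean zero, the expectation vanishes. Hence $\E^0\big(S^0_nF(\om_0,\om_n)\big)=0$.

Finally, $p(n,x,\cdot)$ is radial. So, given the length of $[\om_0,\om_n]$, the projection to $M$ of its initial unit vector is distributed according to the Liouville measure. This measure is invariant under the geodesic flow, whence $\E^0\int_{[\om_0,\om_n]}\phi\,ds=\overline\phi\;\E^0d_0(\om_0,\om_n)=0$.
\end{proof}

\end{document}
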